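\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vv}[1]{\mathsf{#1}}
\newcommand{\T}{{\bf T}}
\newcommand{\free}{{\bf F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}
\title{Generalization of terms via Maltsev conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, in the presence of free function symbols, the four types of equational generalization (anti-unification) are separated by three classical Maltsev conditions. In a nontrivial variety, a Taylor term excludes unitary type, a nontrivial congruence identity excludes finitary type, and congruence $n$-permutability forces nullary type. For pairs of ground terms, each of these is the weakest idempotent Maltsev condition with that effect. In the $n$-permutable case one free unary symbol suffices, and no two incomparable terms have any minimal generalizer. This applies to abelian groups, exclusive or, rings, Boolean algebras and residuated lattices. We also characterize the locally finite varieties in which all problems have finite complete sets of solutions, by a condition that is decidable for finite algebras. Finally, without free symbols, we prove that groups have nullary type, and we answer a question of Flaminio and Ugolini by showing that the type of a variety is not determined by its problems with two terms.
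\end{abstract}

\section{Introduction}
To generalize finitely many terms is to find one term that has all of them among its substitution instances. Plotkin \cite{Plotkin} and Reynolds \cite{Reynolds} showed that there is always a least general way of doing so. This may fail when terms are compared up to an equational theory, and the \emph{e-generalization type} measures the failure. It is unitary, finitary, infinitary or nullary according to whether one, finitely many or infinitely many minimal solutions account for all solutions, or the minimal ones do not suffice.

In most of the literature, terms contain \emph{free} (uninterpreted) function symbols besides the operations governed by the theory. In this setting the type has mostly been found one theory at a time. Associativity and commutativity are finitary \cite{Alpuente}; idempotency \cite{CKidem} and absorption \cite{Absorption} are infinitary; theories with two unital operations \cite{CKunit} and semirings \cite{Cerna} are nullary. Results on classes of theories include Baader's treatment of commutative theories, which has no free function symbols \cite{Baader}, and combination algorithms for regular collapse-free theories \cite{Combining}. The survey \cite{Survey} calls for a theory that explains the role of free symbols and identifies classes of theories with a common behavior.

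Flaminio and Ugolini \cite{FU} proposed universal algebra as the framework for such a theory. They study varieties in their own language and obtain unitary type for abelian groups, lattices, and Boolean, Kleene and G\"odel algebras, and nullary type for MV-algebras. They leave open whether problems with two terms determine the type, and observe that their criterion does not apply to groups.

We show that, once free symbols are allowed, the type is controlled by the standard hierarchy of Maltsev conditions. Write $\vv V^*$ for a variety $\vv V$ with free symbols of all arities added, and call \emph{ground type} the type restricted to pairs of ground terms. Let $\vv W$ be a nontrivial idempotent variety. Our main result (Theorem \ref{thm:main}) determines the best ground type of $\vv V^*$ as $\vv V$ ranges over all nontrivial varieties that have terms satisfying the axioms of $\vv W$:
\begin{center}
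\begin{tabular}{l|l}
the variety $\vv W$ & best ground type of $\vv V^*$\\ \hline
has no Taylor term & unitary\\
has a Taylor term, but no Hobby--McKenzie term & finitary\\
has a Hobby--McKenzie term, but is not $n$-permutable for any $n$ & infinitary\\
is congruence $n$-permutable for some $n$ & nullary
\end{tabular}
\end{center}
The negative half of this statement needs no finiteness or idempotency assumption on $\vv V$, and it holds a fortiori for the unrestricted type. In particular, no consistent choice of further operations and axioms can remove these obstructions.

In the last line we classify every single problem, and one free unary symbol is enough: either one of the given terms already generalizes the others, or there is no minimal solution at all (Theorem \ref{thm:perm}). For locally finite varieties we give an exact criterion for the existence of finite complete sets of solutions (Corollary \ref{cor:locfin}). We also obtain nullary type for lattices and for all bounded lattice-based varieties with free symbols (Theorem \ref{thm:lattices}).

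The device of making a solution more specific by inserting a subterm that disappears under the witnessing substitutions was used for particular theories in \cite{CKunit,Cerna,Absorption}. For an arbitrary variety there are no normal forms with which to check that the result is \emph{strictly} more specific. We replace them by terms that collapse under the witnesses and behave like fresh variables under all the other substitutions that matter.

After the preliminaries, Section \ref{sec:free} constructs these terms, and Section \ref{sec:main} proves the main theorem. Section \ref{sec:appl} contains applications to algebra and logic. Section \ref{sec:pure} returns to the setting of \cite{FU} and settles the question on two terms and the case of groups.

\section{Preliminaries}
\subsection{Universal algebraic preliminaries: Maltsev conditions and supports}
A term $P$ is \emph{idempotent} in a variety if $P(x,\dots,x)\approx x$ holds there, and a variety is idempotent if all its terms are. A variety $\vv W$ is \emph{interpretable} in $\vv V$, written $\vv W\le\vv V$, if the operations of $\vv W$ can be replaced by terms of $\vv V$ so that the identities of $\vv W$ hold in $\vv V$.

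Let $P(x_1,\dots,x_n)$ be idempotent, and consider the identities $P(\bar u)\approx P(\bar v)$ of the variety with $\bar u,\bar v\in\{x,y\}^n$. We call $P$ a \emph{Taylor term} if for every $i$ one of these identities has $u_i\neq v_i$. We call it a \emph{Hobby--McKenzie term} if for every nonempty $I\subseteq\{1,\dots,n\}$ one of them has $\{u_i:i\in I\}\ne\{v_i:i\in I\}$. A variety has a Hobby--McKenzie term exactly when its congruence lattices satisfy a nontrivial lattice identity \cite{KK}; this includes all congruence modular varieties.

By \cite{HaM}, a variety is \emph{congruence $n$-permutable} exactly when it has ternary terms $p_0,\dots,p_n$ such that
\begin{equation}\label{eq:HaM}
p_0(x,y,z)\approx x,\qquad p_i(x,x,y)\approx p_{i+1}(x,y,y)\quad(0\le i<n),\qquad p_n(x,y,z)\approx z .
\end{equation}
For $n=2$ this says that $p_1$ is a \emph{Maltsev term}. Each of the three conditions passes from $\vv W$ to $\vv V$ when $\vv W\le \vv V$.

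\begin{theorem}\label{thm:interp}
Let $\vv W$ be an idempotent variety.
\begin{enumerate}
\item $\vv W$ has no Taylor term iff it is interpretable in the variety of sets \cite{Taylor}.
\item $\vv W$ has no Hobby--McKenzie term iff it is interpretable in semilattices \cite[Lemma 9.5]{HM}.
\item $\vv W$ is not $n$-permutable for any $n$ iff it is interpretable in distributive lattices \cite{VW}.
\end{enumerate}
\end{theorem}

A term $E(z,\bar y)$ \emph{depends on} $z$ in $\vv V$ if $E(z,\bar y)\approx E(z',\bar y)$ fails in $\vv V$. Write an element $t$ of a free algebra of $\vv V$ as $E(g_1,\dots,g_n)$ with distinct free generators $g_i$. Its \emph{support} $\supp(t)$ is the set of those $g_i$ such that $E$ depends on its $i$-th variable. The support is independent of the representation, and homomorphisms into a member of $\vv V$ that agree on $\supp(t)$ agree on $t$.

\subsection{E-generalization problems}
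We use the symbolic definitions of \cite{FU}. Terms are identified with elements of the free algebra on countably many variables, and substitutions with its endomorphisms. We write $s\preceq u$ if $s=\sigma u$ for a substitution $\sigma$. A \emph{problem} is a finite nonempty multiset $\{t_1,\dots,t_m\}$ of terms. A \emph{solution} is a term $s$ with $\sigma_ks=t_k$ for some substitutions $\sigma_1,\dots,\sigma_m$, called \emph{witnesses}. A solution $s$ is \emph{minimal} if every solution $s'\preceq s$ satisfies $s\preceq s'$. A set of solutions is \emph{complete} if every solution lies above one of its members.

A problem is \emph{nullary} if some solution lies above no minimal one. Otherwise it is \emph{unitary}, \emph{finitary} or \emph{infinitary}, according to whether it has one, finitely many (at least two) or infinitely many minimal solutions up to equal generality. Thus a problem is unitary or finitary iff it has a finite complete set. From best to worst, the types are unitary, finitary, infinitary, nullary. The \emph{type} of a variety is the worst type of its problems. The \emph{$m$-type} takes into account only problems with at most $m$ terms, and the \emph{ground type} only problems with two ground terms.

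\begin{remark}
We do not use the translation into problems about exact algebras of \cite[Theorem 3.7]{FU}, which does not hold in the generality stated. In abelian groups, $\{x,x\}$ and $\{2x,2x\}$ have isomorphic translations, but the first has one solution up to equal generality and the second has two. The reason is that a witness need not take its values in the subalgebra generated by $t_k$.
\end{remark}

\section{An algebraic presentation of free symbols}\label{sec:free}
From now on $\vv V$ is a nontrivial variety. For a set $\Omega$ of new function symbols, $\vv V^\Omega$ is the variety in the enlarged signature defined by the identities of $\vv V$. We write $\vv V^*$ when $\Omega$ has a countable infinity of symbols of each arity, constants included. Let $\T$ be the free algebra of $\vv V^\Omega$ on countably many variables. The expressions \emph{$\vv V$-term} and \emph{$\vv V$-homomorphism} refer to the signature of $\vv V$ alone.

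An \emph{atom} is a variable or an element $f(\bar t)$ of $\T$ with $f\in\Omega$. The following description of $\T$ is standard in the combination of equational theories; see \cite{BS}.

\begin{lemma}\label{lem:atoms}
The $\vv V$-reduct of $\T$ is freely generated by the atoms. An atom $f(\bar t)$ is not a variable, and it determines $f$ and $\bar t$.
\end{lemma}
\begin{proof}
Let $P_0$ be the set of variables, and let $P_{n+1}$ consist of $P_0$ and all formal pairs $(f,\bar t)$ with $\bar t$ in $\free_{\vv V}(P_n)$. The algebras $\free_{\vv V}(P_n)$ form a chain with union $\free_{\vv V}(\bigcup_nP_n)$. Define $f(\bar t)=(f,\bar t)$ on this union. By recursion on $n$, any assignment into a member of $\vv V^\Omega$ extends uniquely to a homomorphism.
\end{proof}

Supports in $\T$ are taken with respect to the atoms. The \emph{height} $\hgt(t)$ is the least $n$ with $t\in\free_{\vv V}(P_n)$, and the height of a tuple is the maximum over its entries. So $\hgt(t)$ is the largest height of an atom in $\supp(t)$, or $0$ if there is none, and $\hgt(f(\bar t))=1+\hgt(\bar t)$. Let $\Sub(t)$ be the least set that contains $\supp(t)$ and, along with each $f(\bar u)$, the supports of the entries of $\bar u$. This set is finite. We write $t(\bar y)$ if its variables are among $\bar y$, and call $t$ \emph{ground} if it has none. Substitutions send non-variable atoms to non-variable atoms with the same head symbol.

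Our basic tool says that sufficiently high atoms behave like fresh variables.

\begin{lemma}\label{lem:generic}
Let $K(\bar y,\bar z)$ and $r$ be terms and $\bar w$ a tuple of terms. Let $\bar q$ be a tuple of distinct atoms, all of the same height $H>\max\{\hgt(K)+\hgt(\bar w),\hgt(r)\}$. If $K(\bar w,\bar q)=r$, then $K(\bar w,\bar u)=r$ for all $\bar u$.
\end{lemma}
\begin{proof}
Let $\sigma$ send $(\bar y,\bar z)$ to $(\bar w,\bar q)$, and let $\tau$ send it to $(\bar w,\bar u)$. We claim that every non-variable $p\in\Sub(K)$ satisfies
\[
\hgt(\sigma p)\le\hgt(p)+\hgt(\bar w)\qquad\text{or}\qquad \hgt(\sigma p)>H .
\]
Let $p=f(\bar t)$. An atom in the support of an entry of $\sigma\bar t$ is in the support of some $w_i$, or is some $q_j$, or is $\sigma p'$ for a non-variable $p'\in\Sub(K)$ lower than $p$. By induction its height is at most $\hgt(p)-1+\hgt(\bar w)$ or at least $H$. This proves the claim. In particular $\sigma p$ is none of the $q_j$.

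Define a $\vv V$-endomorphism $\rho$ of $\T$ by recursion on height: it fixes variables, sends $q_j$ to $u_j$, and sends every other atom $f(\bar t)$ to $f(\rho\bar t)$. It fixes all terms of height less than $H$, hence $\bar w$ and $r$. So $\rho\sigma$ and $\tau$ agree on $\bar y,\bar z$. By the claim and induction, $\rho\sigma f(\bar t)=f(\rho\sigma\bar t)=\tau f(\bar t)$ for every $f(\bar t)\in\Sub(K)$. Therefore $\tau K=\rho\sigma K=\rho r=r$.
\end{proof}

A \emph{pairing} is a term $\pr{x,y}$ such that $(u,v)\mapsto\pr{u,v}$ is an injection of $\T^2$ into the atoms, and $\hgt\pr{u,v}=\max\{\hgt(u)+c,\hgt(v)+c'\}$ for some fixed $1\le c\le c'$. Longer tuples are coded by $\pr{u_1,\dots,u_n}=\pr{u_1,\pr{u_2,\dots,u_n}}$, with $\pr{u}=u$. In $\vv V^*$ we always take a free binary symbol as the pairing. We let $f$ denote a free unary symbol, or else $g(x,\dots,x)$ for some $g\in\Omega$ of positive arity.

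\begin{lemma}\label{lem:pairing}
If $\Omega$ contains a symbol of positive arity and some $\vv V$-term $\mu(x,y,z)$ depends on all three variables, then there is a pairing.
\end{lemma}
\begin{proof}
For $k\ge3$ put $\iota_k(u)=f(\mu(f(u),f^2(u),f^k(u)))$. The support of the argument of this atom consists of three atoms of different heights, so $\iota_k(u)$ determines $u$ and $k$. Its height is $\hgt(u)+k+1$. It follows that $f(\mu(\iota_3(x),\iota_4(y),\iota_5(y)))$ is a pairing, with $c=5$ and $c'=7$.
\end{proof}

\begin{lemma}\label{lem:test}
Suppose there is a pairing. Let $K(\bar y,\bar z,\bar z')$, $A$, $B$, $r$ be terms, with $\bar y$ nonempty and $\bar z,\bar z'$ of equal length. There are tuples of terms $\bar q,\bar q'$, in the variables $\bar y$ and those of $A,B$, such that for every substitution $\sigma$:
\begin{enumerate}
\item if $\sigma A=\sigma B$, then $\sigma\bar q=\sigma\bar q'$;
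\item if $\sigma A\ne\sigma B$ and $K(\sigma\bar y,\sigma\bar q,\sigma\bar q')=r$, then $K(\sigma\bar y,\bar u,\bar u')=r$ for all $\bar u,\bar u'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $A_j=\pr{f^j(y_1),A}$ and $B_j=\pr{f^j(y_1),B}$. Choose $N>\hgt(K)+\hgt(r)$, and let $G=f^N(\pr{\bar A,\bar B,\bar y})$, $q_j=\pr{A_j,G}$ and $q'_j=\pr{B_j,G}$. Then (1) is clear. If $\sigma A\ne\sigma B$, all the $\sigma q_j$ and $\sigma q'_j$ are distinct atoms. They have the same height $\hgt(\sigma G)+c'$, which exceeds $N+\hgt(\sigma\bar y)$. So Lemma \ref{lem:generic} gives (2).
\end{proof}

\section{The e-generalization type via Maltsev conditions}\label{sec:main}
We treat the three conditions in order of strength, and then show that none of them can be weakened.

\subsection{Least solutions}
\begin{theorem}\label{thm:taylor}
If $\vv V$ has a Taylor term, then the ground type of $\vv V^*$ is not unitary.
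\end{theorem}
\begin{proof}
Let $P$ be an $n$-ary Taylor term, and consider
\[
L=P\big(P(x_{11},\dots,x_{1n}),\dots,P(x_{n1},\dots,x_{nn})\big),\qquad R=P(x_{11},\dots,x_{nn}).
\]
Write the $i$-th Taylor identity as $P(\bar u^i)\approx P(\bar v^i)$ with $u^i_i=x$ and $v^i_i=y$. The matrix with rows $\bar u^i$ and the matrix with rows $\bar v^i$ give the same value to $L$, while they give $R$ the values $x$ and $y$. Hence $L\approx R$ fails in $\vv V$. By idempotency, however, $L$ and $R$ become equal under $x_{ij}\mapsto x_i$, and also under $x_{ij}\mapsto x_j$.

Let $a_1,\dots,a_n$ be distinct free constants and $\bar y=(y_{ij})$. Put $s_L=\pr{\bar y,L((f(y_{ij}))_{ij})}$, and define $s_R$ likewise. The substitution $y_{ij}\mapsto a_i$ sends both to the same ground term $t_1$, and $y_{ij}\mapsto a_j$ sends both to the same ground term $t_2$. A solution of $\{t_1,t_2\}$ below both has the form
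\[
\pr{\bar u,L((f(u_{ij}))_{ij})}=\pr{\bar u,R((f(u_{ij}))_{ij})}.
\]
Its two witnesses send $u_{ij}$ to $a_i$ and to $a_j$. So the atoms $f(u_{ij})$ are distinct, and $L\approx R$ holds by Lemma \ref{lem:atoms}, a contradiction.
\end{proof}

\subsection{Finite complete sets of solutions}
The next notion is a version of irregularity of identities that depends only on the term operations.

\begin{definition}
A variety $\vv V$ is \emph{erasing} if there are a $\vv V$-term $E(z,\bar y)$ that depends on $z$, and $\vv V$-terms $\bar p$, possibly containing $z$, such that $E(z,\bar p)$ does not depend on $z$.
\end{definition}
By identifying variables, we may always assume that $\bar p=\bar p(z,w)$ is a tuple of binary terms.

\begin{lemma}\label{lem:HM}
If $\vv V$ has a Hobby--McKenzie term, then it is erasing.
\end{lemma}
\begin{proof}
Let $P$ be such a term and $I$ the set of positions on which it depends. This set is nonempty, since $P$ is idempotent and $\vv V$ is nontrivial. If $\vv V$ is not erasing, then for $\bar u\in\{x,y\}^n$ the term $P(\bar u)$ depends exactly on the variables $\{u_i:i\in I\}$. This contradicts the identity associated with $I$.
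\end{proof}

\begin{theorem}\label{thm:erasing}
If $\vv V$ is erasing, then some pair of ground terms of $\vv V^*$ has no finite complete set of solutions.
\end{theorem}
\begin{proof}
We first find a term $G(z,\bar y)$ and ground tuples $\bar a,\bar b$ such that:
\begin{itemize}
\item[(i)] $v\mapsto G(v,\bar a)$ is constant on $\T$;
\item[(ii)] $v\mapsto G(v,\bar u)$ is injective on $\T$ whenever $\bar b$ is an instance of $\bar u$.
\end{itemize}
Take $E$ and $\bar p(z,w)$ as in the definition, and put $E'(z,z',w)=E(z,\bar p(z',w))$.

Suppose $E'$ depends on $z$. Take distinct free constants $a,b$ and let $G(z,y)=E'(\pr{z,y},\pr{z,a},a)$. Then (i) holds because $E'(z,z,w)$ does not depend on $z$. If $b$ is an instance of $u$, then $u\ne a$. So $\pr{v,u}$ lies in the support of $G(v,u)$, and it is the only atom there of the form $\pr{\,\cdot\,,u}$. This gives (ii).

Suppose $E'$ does not depend on $z$. Take a free constant $a$, put $\bar a=\bar p(a,a)$, let $\bar b$ consist of distinct free constants, and let $G(z,\bar y)=E(\pr{z,\bar y},\bar y)$. Then (i) holds. Suppose $G(v,\bar u)=G(v',\bar u)$ with $v\ne v'$. The atoms $\pr{v,\bar u}$ and $\pr{v',\bar u}$ are distinct and higher than $\bar u$. Send them by a $\vv V$-endomorphism to distinct free constants $c,c'$ outside $\bar b$, fixing the other atoms. This gives $E(c,\bar u)=E(c',\bar u)$. If $\bar b$ is an instance of $\bar u$, then $E(c,\bar b)=E(c',\bar b)$, although $E$ depends on $z$. So (ii) holds.

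Now, for each free constant $c$, let
\[
s_c(\bar y,\bar y')=\pr{\bar y,\bar y',G(G(c,\bar y),\bar y')}.
\]
By (i), the ground terms $t_1=s_c(\bar a,\bar b)$ and $t_2=s_c(\bar b,\bar a)$ are the same for all $c$. If a solution of $\{t_1,t_2\}$ is an instance of both $s_c$ and $s_{c'}$, then it equals $s_c(\bar u,\bar u')=s_{c'}(\bar u,\bar u')$ for some $\bar u,\bar u'$. Its witnesses show that $\bar b$ is an instance of both $\bar u$ and $\bar u'$. Applying (ii) twice gives $c=c'$. Hence every complete set is infinite.
\end{proof}

\begin{theorem}\label{thm:finite}
If $\vv V$ is locally finite and not erasing, then every problem in $\vv V^*$ has a finite complete set of solutions.
\end{theorem}
\begin{proof}
Let $p\in\supp(t)$ be a non-variable atom and $\sigma$ a substitution. Since $\sigma p$ is an atom and $\vv V$ is not erasing, $\sigma p\in\supp(\sigma t)$. By induction, $\hgt(t)\le\hgt(\sigma t)$, and $\sigma p\in\Sub(\sigma t)$ for every non-variable $p\in\Sub(t)$.

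Fix a problem $\{t_1,\dots,t_m\}$. Let $C$ consist of one variable and all atoms in the sets $\Sub(t_k)$. Let $\mathbf B$ be the finite $\vv V$-subalgebra generated by $C$, and let $\rho:\T\to\mathbf B$ be a $\vv V$-retraction. Given a solution $s$ with witnesses $\sigma_k$, let $\tau_k$ be the substitution $y\mapsto\rho\sigma_ky$.

We claim that $\tau_kp=\rho\sigma_kp$ for all $p\in\Sub(s)$. This is clear for variables. If $p=g(\bar w)$, then $\sigma_kp\in C$, so $\rho$ fixes both $\sigma_kp$ and $\sigma_k\bar w$. By induction $\tau_k\bar w=\rho\sigma_k\bar w=\sigma_k\bar w$, and the claim follows. Hence $\tau_ks=\rho t_k=t_k$.

Identify any two variables of $s$ on which each $\tau_k$ agrees. This gives a solution below $s$ with at most $|B|^m$ variables. Its height is at most $\hgt(t_1)$, and its free symbols occur in $\Sub(t_1)$. By local finiteness and induction on height, there are finitely many such terms up to renaming.
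\end{proof}

\begin{corollary}\label{cor:locfin}
For locally finite $\vv V$, the type of $\vv V^*$ is unitary or finitary iff $\vv V$ is not erasing. This property is decidable for the variety generated by a given finite algebra $\mathbf A$ of finite signature.
\end{corollary}
\begin{proof}
The equivalence follows from Theorems \ref{thm:erasing} and \ref{thm:finite}. Given $E$ and $\bar p(z,w)$ as in the definition, choose $\bar a$ in $A$ such that $E(\,\cdot\,,\bar a)$ is not constant. We may identify $y_i$ and $y_j$ whenever $(a_i,p_i)=(a_j,p_j)$. So it suffices to inspect the finitely many term operations of arity at most $1+|A|\cdot|\free_{\vv V}(z,w)|$.
\end{proof}

\subsection{Minimal solutions}
\begin{theorem}\label{thm:perm}
Let $\vv V$ be congruence $n$-permutable, and let $\Omega$ contain a symbol of positive arity. For every problem $\{t_1,\dots,t_m\}$ in $\vv V^\Omega$, either some $t_k$ is a solution, and hence a least one, or there is no minimal solution. In particular, $\vv V^\Omega$ has nullary type, and no two distinct ground terms have a minimal solution.
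\end{theorem}
\begin{proof}
Take $p_0,\dots,p_n$ as in \eqref{eq:HaM}, and let $\mu$ be the first $p_i$ for which $p_i(x,y,z)\approx x$ fails. Then $\mu(x,y,y)\approx x$. So $\mu$ depends on $x$, and it depends on $y$ and on $z$, since otherwise $\mu\approx x$. Lemma \ref{lem:pairing} provides a pairing.

We observe that a disjunction of equations can be expressed by one equation. For $A,B,C,D\in\T$, we have $A=B$ or $C=D$ if and only if
\begin{equation}\label{eq:or}
\mu(\pr{A,C},\pr{A,D},\pr{B,D})=\mu(\pr{A,C},\pr{A,C},\pr{B,C}).
\end{equation}
Indeed, if $A=B$ both sides equal $\pr{A,C}$, and if $C=D$ they are identical. Otherwise the four atoms are distinct, and $\pr{A,D}$ is in the support of the left side only.

Suppose that no $t_k$ is a solution and that $s(\bar y)$ is a minimal solution. Then $s\not\preceq t_k$ for all $k$, and in particular $\bar y$ is nonempty. We may assume that $\bar y$ is disjoint from the variables of the $t_k$, and that the witnesses $\sigma_k$ fix the latter. Iterating \eqref{eq:or}, we obtain terms $A,B$ such that, for every substitution $\sigma$,
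\begin{equation}\label{eq:probe}
\sigma A=\sigma B\quad\Longleftrightarrow\quad \sigma s=\sigma t_k\text{ for some }k .
\end{equation}

We prove by induction on $i$ that there is a tuple $\bar w$ of terms in $\bar y$ with
\begin{equation}\label{eq:ind}
s(p_i(\bar w,\bar u,\bar u'))=s\quad\text{for all }\bar u,\bar u',
\end{equation}
where $p_i$ is applied coordinatewise. For $i=0$ take $\bar w=\bar y$. Assume \eqref{eq:ind} for some $i<n$, and put $K(\bar y,\bar z,\bar z')=s(p_{i+1}(\bar w,\bar z,\bar z'))$. Then
\[
K(\bar y,\bar z,\bar z)=s(p_i(\bar w,\bar w,\bar z))=s(\bar y).
\]
Take $\bar q,\bar q'$ from Lemma \ref{lem:test} for $K,A,B$ and $r=s$, and let $s^*=K(\bar y,\bar q,\bar q')$. This is an instance of $s$, and $\sigma s^*=\sigma s$ whenever $\sigma A=\sigma B$. By \eqref{eq:probe} this applies to every $\sigma_k$, so $s^*$ is a solution.

By minimality, $\psi s^*=s$ for some substitution $\psi$, whose values we may take to be terms in $\bar y$. If $\psi A=\psi B$, then $s=\psi s^*=\psi s=\psi t_k$ for some $k$, contrary to $s\not\preceq t_k$. So $\psi A\ne\psi B$, and Lemma \ref{lem:test}(2) gives $K(\psi\bar y,\bar u,\bar u')=s$ for all $\bar u,\bar u'$. This is \eqref{eq:ind} for $i+1$, with the tuple $\psi\bar w$.

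For $i=n$, \eqref{eq:ind} says that every instance of $s$ equals $s$. Hence $s=t_1$, a contradiction.

Finally, $f(f(x))$ and $f(\mu(f(x),f^2(x),f^3(x)))$ are incomparable. In any instance of the first the argument of $f$ is an atom, and in any instance of the second its support has three elements. So these two terms form a nullary problem.
\end{proof}

\subsection{The three conditions are optimal}
To see that permutability cannot be weakened, we need a variety with a distributive lattice reduct whose ground type is not nullary. Distributive lattices themselves will not do (Theorem \ref{thm:lattices}). We add operations that allow a solution to determine its own witnesses.

Let $\vv D$ be the variety of bounded distributive lattices with a unary operation $\Delta$ and a ternary operation $S_{g,h}(x)$, such that $\Delta$ and every $S_{g,h}$ preserve $\wedge,\vee,0,1$, and
\[
\Delta\Delta x\approx\Delta x,\qquad S_{g,h}(\Delta x)\approx\Delta x,\qquad S_{g,g}(x)\approx x .
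\]

The free algebra $\T$ of $\vv D^*$ is the free bounded distributive lattice on the following pairwise distinct \emph{letters}. The \emph{plain} letters are $S_{g_1,h_1}\cdots S_{g_k,h_k}(p)$, where $k\ge0$, $g_i\ne h_i$ in $\T$, and $p$ is an atom, called the \emph{core}. The \emph{closed} letters are $\Delta\ell$ for plain $\ell$, with the same core as $\ell$. To verify this, build the letters and the lattice in stages as in Lemma \ref{lem:atoms}. Let $S_{g,g}$ be the identity, and let $\Delta$ and $S_{g,h}$, for $g\ne h$, be the lattice endomorphisms that fix closed letters and prefix their own symbol to plain ones. The axioms hold, and by the axioms every assignment into a member of $\vv D^*$ extends recursively to a homomorphism. The ground terms have the same description, without variables.

Call $v$ \emph{closed} if $\Delta v=v$. In this case $v=\Delta\hat v$ for a lattice combination $\hat v$ of plain letters, which is ground if $v$ is.

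\begin{theorem}\label{thm:D}
The ground type of $\vv D^*$ is infinitary.
\end{theorem}
\begin{proof}
The variety $\vv D$ is nontrivial and erasing, as $z\wedge 0\approx 0$. By Theorem \ref{thm:erasing}, it suffices to show that for distinct ground terms $t_1,t_2$, every solution $s_0$ lies above a minimal one.

A \emph{path} of length $n$ is a term $s(y_1,\dots,y_n)$ with tuples $\xi_1,\xi_2\in\{0,1\}^n$, different in every coordinate, such that $s(\xi_k)=t_k$ for $k=1,2$ and $s(\Delta\bar y)\preceq s_0$. If $s_0(\bar v_k)=t_k$ with $\bar v_k$ ground, then $s_0((y_1\wedge\bar v_1)\vee(y_2\wedge\bar v_2))$ is a path of length $2$. From now on we consider only paths of the least possible length $n\in\{1,2\}$. If $n=2$, the coordinates of $\xi_1$ are different, since otherwise we could identify $y_1$ and $y_2$. A \emph{$k$-point} of $s$ is a closed ground tuple $\bar v$ with $s(\bar v)=t_k$.

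In Steps 1 and 2, fix $\{k,l\}=\{1,2\}$. Let $*_j$ be $\wedge$ if $\xi_{kj}=1$ and $\vee$ otherwise. Then $\xi_{kj}$ is neutral and $\xi_{lj}$ is absorbing for $*_j$.

\smallskip
\emph{Step 1. Every $k$-point $\bar v$ of a path $s$ satisfies $v_j\ne\xi_{lj}$ for all $j$.}
The term $s(y_1*_1v_1,\dots,y_n*_nv_n)$ is again a path. If $v_j=\xi_{lj}$, it does not involve $y_j$, and we obtain a shorter path.

\smallskip
\emph{Step 2. From a path $s$ we obtain a path $s'$ whose only $k$-point is $\xi_k$. If $\xi_l$ is the only $l$-point of $s$, it is also the only $l$-point of $s'$.}
We may assume that $s$ has a $k$-point $\bar v\ne\xi_k$. Let
\[
K(\bar y,\bar z,\bar z')=s\big((y_j*_j\Delta S_{z_j,z'_j}(\hat v_j))_{j\le n}\big).
\]
Apply Lemma \ref{lem:test} with $A=\pr{\bar y}$, $B=\pr{\xi_k}$ and $r=t_k$, and put $s'=K(\bar y,\bar q,\bar q')$. Then $s'(\xi_k)=s(\bar v)=t_k$ and $s'(\xi_l)=s(\xi_l)=t_l$. Also $s'(\Delta\bar y)$ is obtained by applying $s$ to a closed tuple. So $s'$ is a path.

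Suppose $\bar w\ne\xi_k$ is a $k$-point of $s'$. By Lemma \ref{lem:test}(2), $K(\bar w,\bar z,\bar z')\approx t_k$ is an identity of $\vv D^*$. Put $w'_j=\xi_{lj}$ if $v_j\ne\xi_{kj}$, and $w'_j=w_j$ otherwise. Fix syntactic expressions for $s$, $t_k$, the $w_j$ and the $\hat v_j$. Evaluating $s(\bar w')$, $t_k$, the $w_j$ and the $\hat v_j$ in $\T$ uses only finitely many of the maps $S_{g,h}$. Choose distinct free constants $d_j,d'_j$, for $j\le n$, such that no $S_{d_j,d'_j}$ is used. Redefine $S_{d_j,d'_j}$ to be the lattice endomorphism that fixes closed letters and sends all plain letters to $\xi_{lj}$. The modified algebra is still in $\vv D^*$, and the evaluations just mentioned are unchanged. In it,
\[
w_j*_j\Delta S_{d_j,d'_j}(\hat v_j)=w'_j .
\]
Hence the identity gives $s(\bar w')=t_k$. As $\bar v\ne\xi_k$, this contradicts Step 1.

Suppose now that $\xi_l$ is the only $l$-point of $s$, and let $\bar w$ be an $l$-point of $s'$. Then $w_j*_j\tilde v_j=\xi_{lj}$, where $\tilde v_j=\Delta S_{q_j(\bar w),q'_j(\bar w)}(\hat v_j)$. The element $\tilde v_j$ arises from $v_j$ by an injective renaming of letters, so $\tilde v_j\ne\xi_{lj}$ by Step 1. In a free bounded distributive lattice $0$ is meet-prime and $1$ is join-prime. Thus $\bar w=\xi_l$.

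\smallskip
\emph{Step 3.} Applying Step 2 twice, we get a path $s$ whose only $k$-point is $\xi_k$, for both $k=1$ and $k=2$. We show that $s(\Delta\bar y)$ is minimal. A solution below it has the form $s(\bar u)$ with $\bar u$ closed. Take ground witnesses $\sigma_k$ for it; then $\sigma_k\bar u=\xi_k$.

Write $u_j$ as a lattice combination of closed letters. Replace each letter whose core is a variable by that variable, and the other letters by new variables $\bar o$. This gives a bounded lattice term $L_j(\bar x,\bar o)$. For $\epsilon\in\{0,1\}$, let $\pi_\epsilon:\T\to\{0,1\}$ be the bounded lattice homomorphism that sends all letters to $\epsilon$. Then $\pi_0\le\pi_1$ and $\pi_\epsilon\Delta=\pi_\epsilon S_{g,h}=\pi_\epsilon$. Substitutions send letters with a non-variable core to letters. Therefore
\[
L_j(\pi_0\sigma_k\bar x,\bar 0)=\xi_{kj}=L_j(\pi_1\sigma_k\bar x,\bar 1).
\]
With $\eta_k=\pi_0\sigma_k\bar x$, monotonicity shows that $L_j(\eta_k,\bar o)$ is constantly $\xi_{kj}$. By monotonicity again, the term $L_j((y_1\wedge\eta_1)\vee(y_2\wedge\eta_2),\bar o)$ equals $y_1$ if $\xi_{1j}=1$, and $y_2$ otherwise.

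Let $\psi$ substitute $(\Delta y_1\wedge\eta_1)\vee(\Delta y_2\wedge\eta_2)$ for $\bar x$. These values are closed, so $\psi$ sends every letter with core $x_i$ to $\psi x_i$. Hence $\psi\bar u$ is $\Delta\bar y$ up to a renaming of variables, and $s(\Delta\bar y)\preceq s(\bar u)$.
\end{proof}

We can now assemble the main result.

\begin{theorem}\label{thm:main}
Let $\vv W$ be a nontrivial idempotent variety, and let $\vv V$ range over the nontrivial varieties with $\vv W\le\vv V$.
\begin{enumerate}
\item Some $\vv V^*$ has unitary ground type iff $\vv W$ has no Taylor term.
\item Some $\vv V^*$ has unitary or finitary ground type iff $\vv W$ has no Hobby--McKenzie term.
\item Some $\vv V^*$ has non-nullary ground type iff $\vv W$ is not congruence $n$-permutable for any $n$.
\end{enumerate}
Statements {\rm(1)} and {\rm(2)}, and the implication from left to right in {\rm(3)}, also hold for the unrestricted type.
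\end{theorem}
\begin{proof}
The implications from left to right follow from Theorem \ref{thm:taylor}, from Lemma \ref{lem:HM} with Theorem \ref{thm:erasing}, and from Theorem \ref{thm:perm}. For the converses apply Theorem \ref{thm:interp}. In (1) take for $\vv V$ the variety of sets, so that $\vv V^*$ is unitary by \cite{Plotkin,Reynolds}. In (2) take semilattices, which are locally finite and not erasing, and use Theorem \ref{thm:finite}. In (3) take $\vv D$ and use Theorem \ref{thm:D}.
\end{proof}

\section{Applications to algebra and logic}\label{sec:appl}
\subsection{Varieties with a Maltsev term}
Most classical algebraic structures, and the algebraic semantics of most familiar logics, have a Maltsev term. Theorem \ref{thm:perm} therefore gives the following.

\begin{corollary}
Let $\vv V$ be any nontrivial variety of groups, rings, modules, quasigroups, modal algebras, Heyting algebras, MV-algebras or residuated lattices. After one free function symbol of positive arity is added, no two incomparable terms have a minimal solution, and the type is nullary.
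\end{corollary}

This covers exclusive or with uninterpreted functions. It also covers abelian groups, Boolean algebras and G\"odel algebras, which are unitary in their own languages \cite{FU}. In logical terms, a free symbol is a new connective subject only to replacement of equivalents. For instance, Boolean algebras with a free unary symbol are the semantics of the least congruential modal logic $\mathbf E$, which is thus nullary.

\subsection{Lattices}
Lattices and Kleene algebras are not $n$-permutable, but a majority term gives another way of applying Lemma \ref{lem:generic}. Recall that a \emph{majority term} satisfies $M(x,x,y)\approx M(x,y,x)\approx M(y,x,x)\approx x$. In a nontrivial variety it depends on all three variables.

Work in $\vv V^*$. Fix distinct free constants $a,b$ and distinct free unary symbols $f,f_1,f_2,\dots$. Put $c=\pr{a,b}$ and $\alpha_i=f_i(f(c))$.

\begin{lemma}\label{lem:maj}
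Let $\vv V$ have a majority term $M$, and let $s=\pr{u,s'}$ be a minimal solution of a problem $\{\pr{a,t'_1},\pr{b,t'_2}\}$. Let $K(\bar y,z_1,\dots,z_n)$ be an instance of $s$ such that $K(\bar y,\alpha_1,\dots,\alpha_n)$ is a solution. Then there is $\bar w$ with $K(\bar w,\bar v)=s$ for all $\bar v$.
\end{lemma}
\begin{proof}
Let $u'$ be the first component of $K(\bar y,\bar\alpha)$, and choose $N>\hgt(K)+\hgt(s)$. Put
\[
e=M(c,\pr{u',b},\pr{a,u'}),\qquad G=f^N(\pr{f(c),f(e),\bar y}),\qquad q_i=f_i(M(f(c),f(e),G)).
\]
If $\sigma u'\in\{a,b\}$, then $\sigma e=c$ and $\sigma q_i=\alpha_i$. Otherwise $\sigma e$ has three atoms in its support, so $\sigma e\ne c$, and the $\sigma q_i$ are distinct atoms of height $\hgt(\sigma G)+1$.

The witnesses of $K(\bar y,\bar\alpha)$ send $u'$ to $a$ and to $b$, so they also witness $K(\bar y,\bar q)$. By minimality, $\psi K(\bar y,\bar q)=s$ for some $\psi$. If $\psi u'\in\{a,b\}$, then $\psi\bar q=\bar\alpha$ and $u=\psi u'$ is a constant. This is impossible, since both $a$ and $b$ are instances of $u$. So Lemma \ref{lem:generic} applies with $\bar w=\psi\bar y$.
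\end{proof}

\begin{theorem}\label{thm:lattices}
Let $\vv V$ be a nontrivial variety.
\begin{enumerate}
\item If $\vv V$ is idempotent and has a majority term, then $\vv V^*$ has nullary ground type.
\item If $\vv V$ has a bounded lattice reduct, then $\vv V^*$ has nullary type.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $t_1=\pr{a,\alpha_1}$ and $t_2=\pr{b,\alpha_2}$. Suppose that $s(\bar y)=\pr{u,s'}$ is a minimal solution below $\pr{y_1,y_2}$. Write ground witnesses as $\bar v_k(\alpha_1,\alpha_2)$, where the entries of $\bar v_k(z_1,z_2)$ are $\vv V$-terms in $z_1,z_2$ and in ground atoms other than $\alpha_1,\alpha_2$. Lemma \ref{lem:maj} applies to
\[
K=s\big(M(\bar y,\bar v_1(z_1,z_2),\bar v_2(z_1,z_2))\big).
\]
Take $z_1=z_2=a$ in its conclusion and apply the witnesses of $s$. For $k=1,2$ we obtain $s'(\bar e_k)=\alpha_k$, where $\bar e_k=M(\bar w_k,\bar v_1(a,a),\bar v_2(a,a))$ for some $\bar w_k$.

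Write $s'=P(\bar y,\beta_1,\dots,\beta_l)$, with $P$ a $\vv V$-term and the $\beta_j$ non-variable atoms. Let $J_k=\{j:\beta_j(\bar e_k)=\alpha_k\}$. The sets $J_1,J_2$ are disjoint, because $\alpha_1,\alpha_2$ have different head symbols. Let $\pi_k$ be the $\vv V$-homomorphism into $\free_{\vv V}(x,y)$ that sends $\alpha_k$ to $x$ and all other atoms to $y$. By idempotency and the majority law, $\pi_k$ sends every entry of $\bar e_k$ to $y$. So $P$ takes the value $x$ when $x$ is placed at the positions $J_k$ and $y$ everywhere else.

Placing $x$ at $J_1$, $z$ at $J_2$ and $y$ elsewhere therefore gives a Maltsev term. Now Theorem \ref{thm:perm} contradicts the minimality of $s$.

\smallskip
(2) The lattice operations provide a majority term. Let $t_1=\pr{a,x_1\wedge\alpha_1,x_2\vee\alpha_2}$ and $t_2=\pr{b,0,1}$. Suppose that $s(\bar y)=\pr{u,s_1,s_2}$ is a minimal solution below $\pr{y_1,y_2,y_3}$. Take witnesses $\bar v_1(x_1,x_2)$ and a ground $\bar v_2$. With variables $\bar e=(e_1,e_2)$, put
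\begin{gather*}
Q(e_1,e_2,x_1,x_2)=(e_1\wedge\bar v_1(x_1,x_2))\vee(e_2\wedge\bar v_2),\qquad \ell_i(\bar e)=s_i(Q(e_1,e_2,0,1)),\\
K(\bar e,\bar x,\bar z)=s\Big(Q\big(e_1\wedge(\ell_2(\bar e)\vee z_3),\ e_2\vee(\ell_1(\bar e)\wedge z_4),\ x_1\wedge z_1,\ x_2\vee z_2\big)\Big).
\end{gather*}
At $\bar e=(1,0)$ and at $\bar e=(0,1)$ we have $\ell_1=0$ and $\ell_2=1$. So $K(\bar e,\bar x,\bar\alpha)$ takes the values $t_1$ and $t_2$ there, and Lemma \ref{lem:maj} applies.

Since $s(\bar v_1(1,0))=\pr{a,\alpha_1,\alpha_2}$, we obtain tuples $\bar e^*,\bar x^*$ with $K(\bar e^*,\bar x^*,\bar z)=\pr{a,\alpha_1,\alpha_2}$ for all $\bar z\in\{0,1\}^4$. The choice $\bar z=(0,1,1,0)$ gives $\ell_i(\bar e^*)=\alpha_i$. The choice $\bar z=(0,1,0,1)$ then gives
\[
u\big(Q(e^*_1\wedge\alpha_2,\ e^*_2\vee\alpha_1,\ 0,\ 1)\big)=a .
\]
Evaluate this in a nontrivial member of $\vv V$, interpreting $f_1$ as constantly $1$, $f_2$ as constantly $0$, and $a,b$ as different elements. The left side takes the value of $u(\bar v_2)=b$, a contradiction.
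\end{proof}

Thus, with free symbols, every nontrivial variety of lattices, Kleene algebras or De Morgan algebras is nullary. Semilattices are finitary, by Theorems \ref{thm:taylor} and \ref{thm:finite}. Note also that $\vv D^*$ has infinitary ground type and nullary type. So treating the variables of a problem as constants can change the type of a theory.

\section{Two results without free symbols}\label{sec:pure}
\subsection{Problems with more than two terms}
By \cite[Proposition 2.7]{FU}, unitary $2$-type implies unitary type. It is asked there whether the $2$-type and the type always coincide. They need not, and the next theorem shows that they can differ in only one way. A related phenomenon for maximal common divisors is known in factorization theory \cite{Roitman}.

\begin{theorem}
\begin{enumerate}
\item A variety of finitary $2$-type has finitary type.
\item For every $m\ge2$ there is a finitely based variety of finite signature whose $2$-type and $m$-type are infinitary, and whose $(m+1)$-type is nullary.
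\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $C$ be a finite complete set for $\{t_1,\dots,t_{k-1}\}$. The union of finite complete sets for the problems $\{s,t_k\}$, with $s\in C$, is a finite complete set for $\{t_1,\dots,t_k\}$. The claim follows by induction.

(2) Take unary operations $c$ and $a_i,d_i,e_i$ for $0\le i\le m$, with the axioms
\[
d_ie_j(x)\approx a_j(x)\quad(i\ne j),\qquad ca_j(x)\approx a_j(x).
\]
As rewriting rules on words, these are length-decreasing and have no overlaps, so every word has a unique normal form. For normal words, say that $v$ \emph{divides} $w$ if $w(x)\preceq v(x)$, that is, if some $vu$ has normal form $w$.

By reducing at the junction of $v$ and $u$, we see that the divisors of $w$ are its prefixes and the words $pc^n$ and $pc^nd_i$, where $n\ge0$, $pa_j$ is a prefix of $w$, and $i\ne j$. These words divide $pa_j$. If such a word is not a prefix of $w$, then it has fewer letters from $\{a_0,\dots,a_m\}$ than $w$. It also determines $p$, since $p$ does not end in $c$.

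Let $w_1,\dots,w_k$ have longest common prefix $p_0$. Consider a common divisor that is a prefix of no $w_l$. It is associated with a word $p$ such that each $w_l$ begins with some $pa_{j_l}$. If the $j_l$ are all equal, it divides $p_0$; otherwise $p=p_0$. So there is a finite complete set, unless each $w_l$ begins with some $p_0a_{j_l}$.

In this remaining case put $J=\{j_1,\dots,j_k\}$, so that $|J|\ge2$. The common divisors are the divisors of $p_0$, the words $p_0c^n$, and the words $p_0c^nd_i$ with $i\notin J$. If $k\le m$, there is an $i\notin J$, and the words $p_0c^nd_i$ form an infinite complete set of pairwise incomparable solutions. This happens for $\{a_0(x),a_1(x)\}$. On the other hand, the solutions of $\{a_0(x),\dots,a_m(x)\}$ form the strictly descending chain of the terms $c^n(x)$.
\end{proof}

\subsection{Groups}
We use Turner's theorem \cite{Turner}: if an element of a finitely generated free group lies in no proper retract, then every endomorphism fixing it is an automorphism. We also use the Hopf property of these groups and the folded graphs of their subgroups \cite{Stallings}.

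\begin{theorem}
In the variety of groups, the problem $\{x^2,[x,y]\}$ has no minimal solution. Hence groups have nullary type.
\end{theorem}
\begin{proof}
Suppose there is a minimal solution. Among the words equally general to it, choose $s$ in a free group $F=F(y_1,\dots,y_n)$ of least rank. A proper retract of $F$ is free of smaller rank, so $s$ lies in none. Take witnesses $\sigma_1:F\to F(x)$ and $\sigma_2:F\to F(x,y)$.

If $n=1$, then $s=y_1^{\pm1}$, because $[x,y]$ is not a proper power. But $y_1^2[y_2,y_3]$ is a strictly less general solution. So $n\ge2$, and $\ker\sigma_1\ne1$.

Suppose $\sigma_2$ is injective, with image $H$. In the folded graph of $H$, the word $[x,y]$ labels a closed path of length four. If some edge is traversed exactly once, then $[x,y]$ is primitive in $H$, and $s$ lies in a proper retract. Otherwise the two $x$-edges coincide, as do the two $y$-edges. Then all four vertices coincide, so $H=F(x,y)$. In this case $s$ is a commutator, and $x^2$ is not an instance of it. Hence $\ker\sigma_2\ne1$.

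Two nontrivial normal subgroups of a free group intersect nontrivially. So we may choose a nontrivial cyclically reduced $k\in\ker\sigma_1\cap\ker\sigma_2$, and assume that it involves $y_1$. Let $\varphi$ send $y_1$ to $y_1k^3$ and fix the other generators. The reduced form of $y_1k^3$ has at least two occurrences of $y_1^{\pm1}$. Therefore the folded graph of $\varphi(F)$ has more than one vertex, and $\varphi$ is not surjective.

Since $\sigma_i\varphi=\sigma_i$, the word $\varphi s$ is a solution. By minimality, $\psi\varphi s=s$ for an endomorphism $\psi$ of $F$. By Turner's theorem $\psi\varphi$ is an automorphism. So $\psi$ is surjective, and hence an automorphism by the Hopf property. Then $\varphi$ is an automorphism too, a contradiction.
\end{proof}

\section{Conclusions}
With free function symbols, the obstructions to least solutions, to finite complete sets and to minimal complete sets are described by the Taylor, Hobby--McKenzie and Hagemann--Mitschke conditions. In particular, an anti-unification procedure modulo a theory that contains a group operation or classical logic cannot return a minimal generalizer of two incomparable terms. Such procedures must restrict the admissible solutions or use a different order on them.

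Three questions remain. First, the third threshold of Theorem \ref{thm:main} is proved exact only for pairs of ground terms. For arbitrary problems we do not know whether some nontrivial variety with an unbounded lattice reduct escapes nullary type. Second, Corollary \ref{cor:locfin} does not separate infinitary from nullary type among erasing finite algebras. Third, our arguments need a free symbol of positive arity, and the case of free constants alone, raised in \cite{FU}, calls for different methods.

\begin{thebibliography}{99}
\bibitem{Alpuente} M. Alpuente, S. Escobar, J. Espert, J. Meseguer, A modular order-sorted equational generalization algorithm, \emph{Inform. and Comput.} 235 (2014), 98--136.
\bibitem{Absorption} M. Ayala-Rinc\'on, D. M. Cerna, A. F. Gonz\'alez Barrag\'an, T. Kutsia, Equational anti-unification over absorption theories, IJCAR 2024; arXiv:2310.11136.
\bibitem{Combining} M. Ayala-Rinc\'on, D. M. Cerna, T. Kutsia, C. Ringeissen, Combining generalization algorithms in regular collapse-free theories, FSCD 2025, LIPIcs 337, article 7.
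\bibitem{Baader} F. Baader, Unification, weak unification, upper bound, lower bound, and generalization problems, RTA 1991, LNCS 488, 86--97.
\bibitem{BS} F. Baader, K. U. Schulz, Combination of constraint solvers for free and quasi-free structures, \emph{Theoret. Comput. Sci.} 192 (1998), 107--161.
\bibitem{Cerna} D. M. Cerna, Anti-unification and the theory of semirings, \emph{Theoret. Comput. Sci.} 848 (2020), 133--139.
\bibitem{CKidem} D. M. Cerna, T. Kutsia, Idempotent anti-unification, \emph{ACM Trans. Comput. Log.} 21(2) (2020).
\bibitem{CKunit} D. M. Cerna, T. Kutsia, Unital anti-unification: type and algorithms, FSCD 2020, LIPIcs 167, article 26.
\bibitem{Survey} D. M. Cerna, T. Kutsia, Anti-unification and generalization: a survey, IJCAI 2023; arXiv:2302.00277.
\bibitem{FU} T. Flaminio, S. Ugolini, Generalization of terms via universal algebra, arXiv:2502.18259.
\bibitem{HaM} J. Hagemann, A. Mitschke, On $n$-permutable congruences, \emph{Algebra Universalis} 3 (1973), 8--12.
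\bibitem{HM} D. Hobby, R. McKenzie, \emph{The Structure of Finite Algebras}, Contemp. Math. 76, Amer. Math. Soc., 1988.
\bibitem{KK} K. A. Kearnes, E. W. Kiss, The shape of congruence lattices, \emph{Mem. Amer. Math. Soc.} 222 (2013), no. 1046.
\bibitem{Plotkin} G. D. Plotkin, A note on inductive generalization, \emph{Machine Intelligence} 5 (1970), 153--163.
\bibitem{Reynolds} J. C. Reynolds, Transformational systems and the algebraic structure of atomic formulas, \emph{Machine Intelligence} 5 (1970), 135--151.
\bibitem{Roitman} M. Roitman, Polynomial extensions of atomic domains, \emph{J. Pure Appl. Algebra} 87 (1993), 187--199.
\bibitem{Stallings} J. R. Stallings, Topology of finite graphs, \emph{Invent. Math.} 71 (1983), 551--565.
\bibitem{Taylor} W. Taylor, Varieties obeying homotopy laws, \emph{Canad. J. Math.} 29 (1977), 498--527.
\bibitem{Turner} E. C. Turner, Test words for automorphisms of free groups, \emph{Bull. London Math. Soc.} 28 (1996), 255--263.
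\bibitem{VW} M. Valeriote, R. Willard, Idempotent $n$-permutable varieties, \emph{Bull. London Math. Soc.} 46 (2014), 870--880.
\end{thebibliography}

\end{document}
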